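# The limit profile of the systematic scan Metropolis algorithm on the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the total variation mixing time, cutoff window and limit profile of the short systematic scan of Diaconis and Ram. The bias $\theta\in(0,1)$ may depend on $n$ in any way. For fixed $\theta$ the cutoff is at $n/2+O(1)$, which disproves a conjecture of Arfaee and Wong for this chain. The proofs rest on an explicit approximation to the law of the chain, derived from a product formula for traces on the Iwahori–Hecke algebra.

## 1. Introduction

Sweep through a deck of $n$ cards from one end to the other and back, swapping each adjacent pair that is in increasing order. After $\lfloor n/2\rfloor$ such scans the deck is in decreasing order. If pairs in decreasing order are also swapped, with probability $\theta$, this sorting procedure becomes a Metropolis algorithm. How many scans does it then need to reach equilibrium?

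Let $n\ge2$, $0<\theta<1$ and $q=\theta^{-1}$. Write
$$[k]=\frac{1-\theta^k}{1-\theta},\qquad (\theta)_k=\prod_{j=1}^k(1-\theta^j),\qquad \Gamma_k=q^{\binom k2}(\theta)_k .$$
If $\operatorname{inv}(w)$ is the number of inversions of $w\in S_n$, the Mallows measure is
$$\pi(w)=\frac{q^{\operatorname{inv}(w)}}{P_n},\qquad\text{where}\quad P_n=\frac{\Gamma_n}{(1-\theta)^n}.\tag{1.1}$$
Let $s_i=(i,i+1)$. The move $K_i$ replaces $w$ by $s_iw$ with probability $1$ if this creates an inversion, and with probability $\theta$ if it removes one. The *short systematic scan* is
$$K=K_1K_2\cdots K_{n-1}K_{n-1}\cdots K_2K_1 .$$
Let $K_x^\ell$ be the law after $\ell$ scans from $x$, and put
$$D(\ell)=\max_x\|K_x^\ell-\pi\|_{TV},\qquad \ell_{\rm mix}(\eta)=\min\{\ell: D(\ell)\le\eta\}.$$
The maximum is attained at the identity (Section 3a).

For fixed $\theta$, Diaconis and Ram [DR, Theorem 1.4] proved that $n/2+\log_qn+O(1)$ scans suffice and that about $n/4$ are necessary. Arfaee and Wong [AW], also for fixed $\theta$, proved $L^2$ cutoff at $\frac12(n+\log_qn)$, and total variation cutoff at $n/2$ with window $O(\sqrt n)$. They conjectured that the total variation cutoff is at $\frac12(n+\log_qn)$ with window $O(1)$. We show that the correct time, for every $n$ and $\theta$, is
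$$\ell^*=\frac n2+\log_q[n].\tag{1.2}$$

**Theorem 1.3.** *Let $n\ge 2$ and $0<\theta<1$.*

*(a) For all $\ell\ge0$, $\ D(\ell)\le4[n]\,\theta^{\,\ell+1-\lceil n/2\rceil}\le4\theta^{\,\ell-\ell^*}$.*

*(b) For integers $0\le j\le n/2$, $\ D(\lfloor n/2\rfloor-j)\ge1-\theta^{j^2}/(\theta)_j$.*

*(c) For each $0<\eta<1$ there is a constant $C(\eta)$, independent of $n$ and $\theta$, with*
$$|\ell_{\rm mix}(\eta)-\ell^*|\le\frac{C(\eta)}{1-\theta}.$$
*In particular there is a cutoff along every sequence $\theta=\theta_n$.*

For fixed $\theta$ we have $[n]<1/(1-\theta)$, so $\ell^*=n/2+O(1)$. At the time conjectured in [AW] the distance is already $O(n^{-1/2})$.

We also find the shape of the cutoff. For $0<\alpha<1$ put
$$\kappa=1-\alpha^2,\qquad \sigma=\frac{\log(1/\alpha)}{\kappa},\qquad \psi(z)=\frac{2(\cosh\kappa z-\alpha)}{\kappa}\quad(|z|<\sigma).\tag{1.4}$$
Extend these by continuity. Thus $\sigma=\infty$ and $\psi(z)=2\cosh z$ at $\alpha=0$, while $\sigma=\frac12$ and $\psi=1$ at $\alpha=1$. Let $\operatorname{Poi}(\nu)$ be the law of the Poisson process on $(-\sigma,\sigma)$ with intensity $\nu(z)\,dz$.

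**Theorem 1.5.** *Let $n\to\infty$ and $\theta=\theta_n$.*

*(a) Suppose $\theta\to\theta_\infty\in(0,1)$ and $n\equiv\delta \pmod 2$, with $\delta\in\{0,1\}$. Then for every integer $c$,*
$$D(\lceil n/2\rceil+c)\to\Phi_{\theta_\infty,\delta}(c),$$
*where $\Phi$ is given explicitly by (5.2).*

*(b) If $\theta\to0$, then $D(\lfloor n/2\rfloor-1)\to1$ and $D(\lfloor n/2\rfloor)\to0$.*

*(c) Suppose $\theta\to1$ and $\theta^{n/2}\to\alpha\in[0,1]$. If $\theta^{\,\ell-\ell^*}\to\gamma\in(0,\infty)$, then*
$$D(\ell)\to\big\|\operatorname{Poi}(\psi^{-2}+\gamma\psi^{-1})-\operatorname{Poi}(\psi^{-2})\big\|_{TV}.$$

Every sequence $\theta_n$ has a subsequence in one of these cases. Some examples follow.

| $\theta$ | cutoff time | window |
|---|---|---|
| fixed | $n/2$ | $1$ |
| $1-n^{-p}$, $0<p<1$ | $n/2+p\,n^p\log n$ | $n^p$ |
| $1-\beta/n$ | $(n\log n)/\beta$ | $n$ |
| $1-o(1/n)$ | $(\log n)/(1-\theta)$ | $1/(1-\theta)$ |

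In the last row the profile is the distance between Poisson variables of means $1+\gamma$ and $1$. This is the profile found by Teyssier [Te] for random transpositions and by Nestoridi [Ne] for star transpositions. For the *random* scan with fixed $\theta$, the order of the mixing time, the cutoff and the profile are due to [BBHM], [LL] and [Zh] respectively.

By [AW], for fixed $\theta$ the $L^2$ distance is still large at time $\ell^*$, so the usual $L^2$ bound cannot prove these theorems. We use a formula for the law of the chain instead. For $w\in S_n$ let
$$h_i=\#\{j\le i:w(j)>i\},\qquad 0\le i\le n.$$
Let $U(w)$ be the multiset containing $\theta^{h_i}$ for each $i$ with $h_i<h_{i-1}$, and $\theta^{h_i}/(1-\theta)$ for each fixed point $i$. With $e_n$ the elementary symmetric function, define
$$f_\ell(w)=\Gamma_n\,e_n\big(1,\theta,\dots,\theta^{\ell-1},\ \theta^\ell U(w)\big).\tag{1.6}$$

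**Theorem 1.7.** *For all $n$, $\theta$ and $\ell$, the measure $f_\ell\pi$ is a probability, and*
$$\|K^\ell_{\rm id}-f_\ell\pi\|_{TV}\le2\theta^\ell .$$

The Hecke algebra description of $K$ and its eigenvalues come from [DR]. Two other ideas in the proof have antecedents at $q=1$. Powers of a Jucys–Murphy element were related to central elements by Goulden and Jackson [GJ] and Féray [Fe]. Explicit approximating measures for transposition walks were used by Jain and Sawhney [JS] and Jain and Nestoridi [JN]. A related Mallows chain is studied through flags over a finite field in [DRS].

Section 2 describes the path $(h_i)$ under $\pi$. Section 3 proves the product formula for traces. Section 4 proves Theorem 1.7 and parts (a) and (b) of Theorem 1.3. Sections 5 and 6 find the limit profiles, and Section 6 ends with the proof of Theorem 1.3(c).

## 2. Probabilistic background

### 2a. Total variation

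Unless stated otherwise, $E$ is expectation under $\pi$. If $f\pi$ is a probability, then
$$\|f\pi-\pi\|_{TV}=\tfrac12E|f-1|=E(1-f)_+ .\tag{2.1}$$
The function $(1-f)_+$ is bounded on $f\ge0$. So convergence of densities in distribution implies convergence of distances.

The function $\psi$ of (1.4) satisfies $\psi\ge1$ and $\int\psi^{-1}<\infty$. Let $\Pi$ have law $\operatorname{Poi}(\psi^{-2})$. The density of $\operatorname{Poi}(\psi^{-2}+\gamma\psi^{-1})$ with respect to this law is
$$Y_\gamma=\exp\Big(-\gamma\int_{-\sigma}^\sigma\frac{dz}{\psi(z)}\Big)\prod_{z\in\Pi}(1+\gamma\psi(z)).\tag{2.2}$$

### 2b. Flags

Suppose $q$ is a prime power. Two complete flags in $\mathbb F_q^n$ have *relative position* $\operatorname{pos}(F',F)=w$ if there is a basis with
$$F'_i=\langle\mathbf v_1,\dots,\mathbf v_i\rangle,\qquad F_i=\langle\mathbf v_{w(1)},\dots,\mathbf v_{w(i)}\rangle\qquad\text{for all } i.$$
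Then $\dim(F_i\cap F_i')=i-h_i$ and $\dim(F_i+F_i')=i+h_i$. The relative position of two independent uniform flags has law $\pi$.

We use flags only to prove identities between rational functions of $q$. Such an identity, once known for all prime powers, holds for all real $q>1$. Gaussian binomial coefficients are written $\binom nk_q$.

### 2c. The path of a Mallows permutation

Call step $i$ of the path $h_0,\dots,h_n$

- *up* if $w(i)>i$ and $w^{-1}(i)>i$;
- *down* if $w(i)<i$ and $w^{-1}(i)<i$;
- *fixed* if $w(i)=i$;
- *level* otherwise.

In these cases $h_i-h_{i-1}$ is $1,-1,0,0$. An up or down step between heights $h$ and $h+1$ has *weight* $\theta^h$. A fixed step at height $h$ has weight $\theta^h/(1-\theta)$. Thus $U(w)$ lists the weights of the down steps and the fixed steps.

This encoding is classical [FZ], [Bi]. The heights form the arc chain of Gladkich and Peled [GlP]. We derive the properties we need.

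**Property 1.** *Let $w_0$ be the reversal. The map $w\mapsto w_0ww_0$ preserves $\pi$, reverses the path, and preserves $U(w)$.*

The first two claims are immediate. The third holds because the path has as many up steps as down steps between any two adjacent heights.

For $0\le i\le n$ put $r=n-i$ and $g_i=r-h_i$. Let $\mathcal F_i$ be generated by the types of the first $i$ steps.

**Property 2.** *Given $\mathcal F_i$, with $i<n$ and $g=g_i$, the type of step $i+1$ has the following law.*
$$\begin{array}{lcl}
\text{type}& g_{i+1} & (1-\theta^r)^2\times\text{probability}\\[2pt]
\text{up}&g-2&(1-\theta^g)(1-\theta^{g-1})\\
\text{fixed}&g-1&(1-\theta^g)(\theta^{g-1}-\theta^g)\\
\text{level}&g-1&2(1-\theta^g)(\theta^g-\theta^r)\\
\text{down}&g&(\theta^g-\theta^r)^2
\end{array}\tag{2.3}$$

*Proof.* Build two independent uniform flags one dimension at a time. Given the first $i$ stages, add independent uniform vectors $\mathbf x\notin F_i$ and $\mathbf x'\notin F'_i$. The space $F_i+F_i'$ has codimension $g$. Each new vector lies outside it with probability $(1-\theta^g)/(1-\theta^r)$.

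In the basis of Section 2b one sees that the step is down if both vectors lie in $F_i+F'_i$, and level if exactly one does. If neither does, the step is fixed when their images in the quotient are proportional, and up otherwise. In this last situation the images are proportional with probability $(q-1)/(q^g-1)$. ∎

**Property 3.** *For $0\le h\le\min(i,r)$ and $0\le j\le r$,*
$$\pi(h_i=h)=\theta^{(i-h)(r-h)}\frac{(\theta)_i^2\,(\theta)_r^2}{(\theta)_n(\theta)_h^2(\theta)_{i-h}(\theta)_{r-h}},\qquad E\binom{g_i}{j}_q=\binom rj_q^2\Big/\binom nj_q.\tag{2.4}$$
*Consequently, for $i<n$ and $\mu_i=(q^r-1)^2/(q^n-1)$,*
$$Eq^{g_i}=1+\mu_i,\qquad \operatorname{Var}q^{g_i}\le(q-1)\mu_i,\qquad E\theta^{h_i}=\frac{\theta^i+\theta^{n-i}-2\theta^n}{1-\theta^n}.\tag{2.5}$$

*Proof.* Of the $\binom ni_q$ subspaces of dimension $i$, exactly $q^{h^2}\binom ih_q\binom rh_q$ meet a given one in dimension $i-h$. This gives the first formula. The second counts the $j$-dimensional spaces of linear forms that vanish on both $F_i$ and $F'_i$.

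The case $j=1$ gives $Eq^{g_i}$, and hence $E\theta^{h_i}=\theta^rEq^{g_i}$. The case $j=2$ gives
$$E(q^{g_i}-1)(q^{g_i}-q)=\frac{(q^r-1)^2(q^r-q)^2}{(q^n-1)(q^n-q)}\le\mu_i^2,$$
which is the variance bound. ∎

Now cut the path in the middle. Put
$$n_0=\lfloor n/2\rfloor,\qquad H=h_{n_0},\qquad m=n_0-H .$$
Call a step *exceptional* if it is a fixed step, a down step among the first $n_0$ steps, or an up step among the remaining ones. Let $X$ be the multiset of weights of the exceptional steps.

**Property 4.** *As multisets, $U(w)=\{1,\theta,\dots,\theta^{H-1}\}\uplus X$.*

*Proof.* After time $n_0$ the path runs from height $H$ to $0$. So on this part, the down steps between $h$ and $h+1$ outnumber the up steps by one if $h<H$. If $h\ge H$ the two numbers are equal. ∎

## 3. Hecke algebras

### 3a. Characters and densities

The standard facts recalled here can be found in [DR, Sections 3, 4 and 7], [GP, Chapters 8 and 9] and [Ra].

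The Iwahori–Hecke algebra $\mathcal H_n$ has basis $\tilde T_w$, $w\in S_n$. With $\tilde T_i=\tilde T_{s_i}$,
$$\tilde T_i\tilde T_w=\begin{cases}\tilde T_{s_iw}&\text{if }\operatorname{inv}(s_iw)>\operatorname{inv}(w),\\ \theta\tilde T_{s_iw}+(1-\theta)\tilde T_w&\text{otherwise.}\end{cases}$$
Identify a measure $\nu$ with $\sum_w\nu(w)\tilde T_w$. Products of probabilities are then probabilities, and $\pi\tilde T_x=\pi$. The chain $K$ is left multiplication by $\tilde T_1\cdots\tilde T_{n-1}\tilde T_{n-1}\cdots\tilde T_1$. It follows that
$$K_x^\ell-\pi=(K^\ell_{\rm id}-\pi)\tilde T_x .$$
Right multiplication by $\tilde T_x$ is a Markov kernel, so the identity is the worst starting state. (For the $L^2$ distance this is in [AW].)

For prime powers $q$ the product has the following meaning. If $\operatorname{pos}(F,G)=x$ and $F'$ is uniform subject to $\operatorname{pos}(F',F)=w$, then $\operatorname{pos}(F',G)$ has law $\tilde T_w\tilde T_x$.

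The algebra is semisimple. Its irreducible characters $\chi^\lambda$ are indexed by partitions $\lambda\vdash n$ and have degrees $d_\lambda$. We write $\chi^\lambda(w)$ for $\chi^\lambda(\tilde T_w)$. These values are real, $\chi^\lambda(w^{-1})=\chi^\lambda(w)$, and $\chi^{(n)}=1$. The generic degrees $t_\lambda$ satisfy
$$\sum_\lambda t_\lambda\chi^\lambda(\tilde T_x\tilde T_{w^{-1}})=\frac{\mathbf 1_{x=w}}{\pi(w)},\qquad t_\lambda=\Gamma_n\,s_{\lambda'}(1,\theta,\theta^2,\dots),\tag{3.1}$$
where $s_\lambda$ is the Schur function. The second formula is [DR, (7.1)] rewritten by means of [Mac, I.3, Ex. 2]. Each $t_\lambda$ is a polynomial in $q$ with nonnegative coefficients and value $d_\lambda$ at $q=1$. Hence $t_\lambda\ge d_\lambda$.

Let $\operatorname{ch}$ be the linear map $s_\lambda\mapsto\chi^\lambda$. If a central element $Z$ acts by $\omega_\lambda$ in the representation $\lambda$, then (3.1) gives its density:
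$$Z/\pi=\operatorname{ch}\sum_\lambda t_\lambda\omega_\lambda s_\lambda .\tag{3.2}$$
In particular the central idempotent for $\lambda$ has density $t_\lambda\chi^\lambda$. Evaluating $\chi^\lambda$ on this idempotent gives $E(\chi^\lambda)^2=d_\lambda/t_\lambda$. Therefore
$$E|\chi^\lambda|\le1 .\tag{3.3}$$

### 3b. Induction and a product formula

Put $\tau_d=\sum_{\mu\vdash d}t_\mu s_\mu$, with $\tau_0=1$.

**Lemma 3.4.** *Let $n=d+r$. There is a linear map $I_d$ from functions on $S_r$ to functions on $S_n$ with the following properties.*

*(a) $E(I_df)=Ef$ and $E|I_df|\le E|f|$, where each group carries its Mallows measure.*

*(b) $I_d(\operatorname{ch}\phi)=\operatorname{ch}(\phi\,\tau_d)$ for every homogeneous symmetric function $\phi$ of degree $r$.*

*(c) $(I_d1)(w)=\Gamma_d\,e_d(U(w))$.*

*Proof.* Let $x$ run over the permutations that increase on $\{1,\dots,d\}$ and on $\{d+1,\dots,n\}$. These are the shortest representatives of the left cosets of $S_d\times S_r$. Define
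$$(I_df)(w)=P_d\sum_x\sum_{v\in S_r}(\tilde T_w\tilde T_x)\big(x\,({\rm id}\times v)\big)\,f(v),$$
where the product $\tilde T_w\tilde T_x$ is read as a probability measure.

(a) The coefficients are nonnegative, so it suffices to prove the equality. Since $\pi\tilde T_x=\pi$ and $\sum_xq^{\operatorname{inv}(x)}=P_n/(P_dP_r)$,
$$E(I_df)=P_d\sum_{x,v}\frac{q^{\operatorname{inv}(x)+\operatorname{inv}(v)}}{P_n}f(v)=Ef .$$

(b) The character induced from the character $\chi^\mu\otimes\chi^\nu$ of $\mathcal H_d\otimes\mathcal H_r$ takes at $\tilde T_w$ the value
$$\sum_x\sum_{u\in S_d,\,v\in S_r}(\tilde T_w\tilde T_x)\big(x(u\times v)\big)\,\chi^\mu(u)\chi^\nu(v).$$
Induced characters decompose as they do for symmetric groups [GP, Section 9.1], so this character is $\operatorname{ch}(s_\mu s_\nu)$. Multiply by $t_\mu$ and sum over $\mu$. By (3.1), $\sum_\mu t_\mu\chi^\mu(u)=P_d\mathbf 1_{u={\rm id}}$, and (b) follows.

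(c) Both sides are rational in $q$, so take $q$ to be a prime power. Fix $x$ and flags $F,G$ with $\operatorname{pos}(F,G)=x$. Let $F'$ be uniform subject to $\operatorname{pos}(F',F)=w$. The sum over $v$ in the definition of $I_d1$ is the probability that $\operatorname{pos}(F',G)$ agrees with $x$ on $\{1,\dots,d\}$.

Write $C_i=F_i\setminus F_{i-1}$ and $C'_i=F'_i\setminus F'_{i-1}$. Choose $\mathbf x_k\in G_k\setminus G_{k-1}$ for $k\le d$. Since $x(1)<\dots<x(d)$, we have $\mathbf x_k\in C_{x(k)}$, and the event above is
$$\mathbf x_k\in C'_{x(k)}\quad\text{for all }k\le d .$$
The stabilizer of $F$ in $GL_n(\mathbb F_q)$ preserves the law of $F'$ and acts transitively on $\prod_kC_{x(k)}$. So we may average over $(\mathbf x_k)$ in this product. The probability is therefore
$$\prod_{k\le d}p_{x(k)},\qquad\text{where}\quad p_i=\frac{|C_i\cap C'_i|}{|C_i|}.$$

In the basis of Section 2b, $F_i\cap F'_i$ is spanned by $i-h_i$ basis vectors. A vector of this space lies in $C_i\cap C_i'$ exactly when its coefficients on $\mathbf v_i$ and $\mathbf v_{w(i)}$ are nonzero. Also $|C_i|=q^i(1-\theta)$. Hence
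$$p_i=\begin{cases}\theta^{h_i}&\text{if step $i$ is fixed,}\\(1-\theta)\theta^{h_i}&\text{if step $i$ is down,}\\0&\text{otherwise.}\end{cases}$$
The nonzero $p_i$ thus form the multiset $(1-\theta)U(w)$. Summing over $x$ gives $I_d1=P_d(1-\theta)^de_d(U(w))$, which is (c). ∎

## 4. The law of the systematic scan

### 4a. Proof of Theorem 1.7

Let $L_1$ be the identity element and, for $2\le i\le n$, let
$$L_i=\tilde T_{i-1}\cdots\tilde T_1\tilde T_1\cdots\tilde T_{i-1}.$$
These elements are diagonal in the seminormal basis. On the vector of a standard tableau, $L_i$ acts by $\theta^{\,i-1-\operatorname{ct}(i)}$, where $\operatorname{ct}(i)$ is the column index minus the row index of the box containing $i$ ([Ra], [DR, Section 7]).

The map $w\mapsto w_0ww_0$ carries $K^\ell_{\rm id}$ to $L_n^\ell$. By Property 1 it preserves $f_\ell\pi$. So we may work with $L_n^\ell$.

Put $y=\theta^\ell$ and
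$$Z=y^n+(1-y)\sum_{i=1}^ny^{n-i}L_i^\ell .$$
This is a mixture of probabilities in which $L_n^\ell$ has weight $1-y$. Hence
$$\|L_n^\ell-Z\|_{TV}\le y.\tag{4.1}$$
On a tableau of shape $\lambda$, the element $Z$ acts by $y^n+(1-y)y^{n-1}\sum_iy^{-\operatorname{ct}(i)}$. This depends only on $\lambda$, so $Z$ is central. Summing along rows, its eigenvalue is
$$\omega_\lambda=y^n\Big(1+\sum_{i}y^{i-1}(y^{-\lambda_i}-1)\Big).\tag{4.2}$$

Put $Q_0=1$ and $Q_r=\sum_{b=0}^{r-1}(-y)^bs_{(r-b,1^b)}$ for $r\ge1$.

**Lemma 4.3.** *We have*
$$\sum_{\lambda\vdash n}t_\lambda\omega_\lambda s_\lambda=\sum_{r=0}^n\rho_r\,Q_r\,\tau_{n-r},\qquad\text{where}\quad\rho_r=y^n\frac{\Gamma_n}{\Gamma_{n-r}}\,e_r(q,q^2,\dots,q^\ell).$$
*The numbers $\rho_r$ are nonnegative and sum to $1$.*

*Proof.* Work in $n$ variables. We use Macdonald's first difference operator with equal parameters [Mac, VI.3]:
$$(\mathcal M\phi)(x)=\sum_{i=1}^na_i(x)\,\phi(x_1,\dots,x_i/y,\dots,x_n),\qquad a_i(x)=\prod_{j\ne i}\frac{x_i-yx_j}{x_i-x_j}.$$
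Write $s_\lambda$ as an alternant divided by the Vandermonde determinant. This gives
$$\mathcal Ms_\lambda=\Big(\sum_{i=1}^ny^{i-1-\lambda_i}\Big)s_\lambda ,$$
and in particular $\sum_ia_i=\sum_iy^{i-1}$. By (4.2), the operator $\mathcal M'=\mathcal M+1-\sum_iy^{i-1}$ multiplies $s_\lambda$ by $y^{-n}\omega_\lambda$ when $\lambda\vdash n$.

By the dual Cauchy identity and (3.1),
$$\Omega:=\prod_{i=1}^n\prod_{k\ge0}(1+\theta^kx_i)=\sum_{d\ge0}\frac{\tau_d}{\Gamma_d}.$$
Replacing $x_i$ by $x_i/y$ multiplies $\Omega$ by $\prod_{k=1}^\ell(1+q^kx_i)$. For $r\ge1$ we have $\sum_ia_ix_i^r=Q_r$, by [Mac, III (2.9) and (2.10)] and Pieri's rule. Therefore
$$\mathcal M'\Omega=\Omega\sum_{r\ge0}e_r(q,\dots,q^\ell)\,Q_r .$$
Take the terms of degree $n$ and multiply by $y^n\Gamma_n$ to get the identity. Comparing coefficients of $s_{(n)}$ gives $\sum_r\rho_r=\omega_{(n)}=1$. ∎

By (3.2), Lemma 4.3 and Lemma 3.4(b),
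$$Z/\pi=\sum_r\rho_r\,I_{n-r}(\operatorname{ch}Q_r).$$
Replace each $\operatorname{ch}Q_r$ by its leading term $1$. By Lemma 3.4(c), the result is
$$\sum_r\rho_r\,I_{n-r}1=y^n\Gamma_n\sum_re_r(q,\dots,q^\ell)\,e_{n-r}(U)=f_\ell .$$
This function is nonnegative, and it has mean $1$ by Lemma 3.4(a).

If $y>\frac12$, the bound in Theorem 1.7 is trivial. If $y\le\frac12$, Lemma 3.4(a) and (3.3) give
$$\|Z-f_\ell\pi\|_{TV}\le\frac12\sum_r\rho_r\sum_{b=1}^{r-1}y^b\,E\big|\chi^{(r-b,1^b)}\big|\le\frac{y}{2(1-y)}\le y .$$
Together with (4.1), this proves Theorem 1.7. ∎

### 4b. Bounds on the distance

Theorem 1.7 and (2.1) give
$$\big|D(\ell)-E(1-f_\ell)_+\big|\le2\theta^\ell .\tag{4.4}$$
The next formula shows that $f_\ell$ depends only on the middle height and the exceptional steps.

**Proposition 4.5.** *With $a=\ell+H-n$,*
$$f_\ell=\sum_{k=0}^n\theta^{\binom{k+1}2}\frac{(\theta)_n}{(\theta)_{n-k}}\prod_{j=k+1}^n(1-\theta^{a+j})\;e_k(\theta^{\ell-n}X).$$
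*Each product over $j$ lies in $[0,1]$.*

*Proof.* By Property 4, the arguments of $e_n$ in (1.6) are $1,\theta,\dots,\theta^{a+n-1}$ together with $\theta^\ell X$. The $q$-binomial theorem gives
$$e_{n-k}(1,\theta,\dots,\theta^{a+n-1})=\frac{\theta^{\binom{n-k}2}}{(\theta)_{n-k}}\prod_{j=k+1}^n(1-\theta^{a+j}).$$
Now use $\binom n2-\binom{n-k}2=nk-\binom{k+1}2$. The product vanishes if $a+k<0$, because $a+n\ge0$. Otherwise all its factors lie in $(0,1)$. ∎

*Proof of Theorem 1.3(a).* All terms in Proposition 4.5 are nonnegative. If $a\ge0$, the term $k=0$ shows that
$$(1-f_\ell)_+\le\sum_{j=1}^n\theta^{a+j}=[n]\,\theta^{a+1}.$$
If $a<0$, the same bound is trivial. By (2.5), $E\theta^H\le2\theta^{n_0}$. Hence
$$E(1-f_\ell)_+\le2[n]\,\theta^{\,\ell+1-\lceil n/2\rceil}.$$
The error $2\theta^\ell$ in (4.4) is no larger than this. ∎

*Proof of Theorem 1.3(b).* The moves $K_i$ with $i<n_0$ do not change the set $w^{-1}\{1,\dots,n_0\}$. The other moves of a scan form one consecutive block, during which $w^{-1}\{1,\dots,n_0-1\}$ does not change. So a scan changes $H$ by at most $1$. After $n_0-j$ scans from the identity we therefore have $m\ge j$.

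Under $\pi$, the variable $m$ has the law of $g_{n-n_0}$, by Property 1. So (2.4) gives
$$\pi(m\ge j)\le\binom{n_0}j_q^2\Big/\binom nj_q\le\theta^{j^2}\binom{n_0}{j}_\theta\le\frac{\theta^{j^2}}{(\theta)_j}.\tag{4.6}$$
This proves (b). ∎

## 5. The profile for $\theta$ bounded away from 1

### 5a. The limit

Fix $\theta\in(0,1)$ and $\delta\in\{0,1\}$. Choose an integer $m\ge0$ with probability
$$\theta^{m(m+\delta)}\frac{(\theta)_\infty}{(\theta)_m(\theta)_{m+\delta}}.\tag{5.1}$$
Consider the Markov chain $G_0,G_1,\dots$ on the nonnegative integers whose moves are those of (2.3), with $\theta^r$ replaced by $0$. It is absorbed at $0$ almost surely. When the move from $G_j$ is of type up, record the number $\theta^{G_0-G_j-j}$. When it is of type fixed, record $\theta^{G_0-G_j-j}/(1-\theta)$.

Run two independent copies of this chain, from $m$ and from $m+\delta$. Let $V$ be the multiset of all recorded numbers; it has at most $2m+\delta$ elements. With the expectation taken over $m$ and $V$, define
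$$\Phi_{\theta,\delta}(c)=E\Big(1-\sum_{k\ge0}\theta^{\binom{k+1}2+k(c-m)}\,e_k(V)\prod_{j>k}(1-\theta^{c-m+j})\Big)_+ .\tag{5.2}$$

### 5b. Proof of Theorem 1.5(a) and (b)

(a) Read the two halves of the path outward from time $n_0$. By Properties 1 and 2, given $m$ they are independent chains with transitions (2.3). The first half starts from $(r,g)=(n_0,m)$, and the second from $(r,g)=(n_0+\delta,m+\delta)$.

In both readings the exceptional steps are those of type up or fixed. None occurs after $g$ reaches $0$. After $j$ outward steps the height is $H+G_0-G_j-j$, where $G_j$ denotes the current value of $g$. So the recording rule of Section 5a produces the multiset $\theta^{-H}X$. At time $\ell=\lceil n/2\rceil+c$ we have
$$a=c-m,\qquad \theta^{\ell-n}X=\theta^{c-m}\cdot\theta^{-H}X .$$

Call an *outcome* the value of $m$ together with the two sequences of types up to absorption. There are countably many outcomes. By (2.3) and (2.4), the probability of each converges to its probability in Section 5a with parameter $\theta_\infty$. The limiting probabilities sum to $1$, because $m$ is tight by (4.6) and the limiting chains are absorbed.

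On each outcome, the formula of Proposition 4.5 converges to the sum in (5.2). Hence $f_\ell$ converges in distribution to that sum, and (4.4) finishes the proof.

(b) The first limit is Theorem 1.3(b) with $j=1$. For even $n$, the second follows from Theorem 1.3(a).

Let $n$ be odd and $\ell=n_0$. By (4.6) and (2.3), with probability tending to $1$ we have $m=0$ and step $n_0+1$ is fixed. On this event $a=-1$ and $X=\{\theta^{n_0}/(1-\theta)\}$. Proposition 4.5 then gives $f_\ell=[n](\theta)_{n-1}\to1$. Apply (4.4). ∎

## 6. The profile for $\theta$ tending to 1

### 6a. Preliminaries

In Sections 6a and 6b we assume
$$\theta\to1,\qquad\theta^{n/2}\to\alpha,\qquad\gamma_n:=[n]\theta^{\ell-n/2}=\theta^{\ell-\ell^*}\to\gamma .$$
It follows that
$$[n]\to\infty,\qquad[n]\log q\to\kappa,\qquad\frac n{2[n]}\to\sigma,\qquad\theta^\ell\to0 .$$

For $0\le i<n$ put
$$z_i=\frac{i+\frac12-\frac n2}{[n]},\qquad\xi_i=\theta^{h_i-n/2}\ge1,\qquad N_i=\frac{q^{g_i}-1}{\mu_i}.$$
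Regard $z_i$ as the location of step $i+1$. The first $n_0$ steps are those at negative locations, and reversing the path changes the sign of each location.

Let $A_i$ and $B_i$ be the indicators that step $i+1$ is fixed and up, respectively. Substitution in (2.3) gives two exact identities:
$$E[A_i\mid\mathcal F_i]=\frac{qN_i}{[n]\,\xi_i^2},\qquad E\big[\xi_iA_i+(1-\theta)\xi_iB_i\mid\mathcal F_i\big]=\frac{\theta^{i-n/2}N_i}{[n]}.\tag{6.1}$$

**Lemma 6.2.** *Fix $0<R<\sigma$. Uniformly over $i$ with $|z_i|\le R$, we have $\theta^{i-n/2}-e^{-\kappa z_i}\to0$, and*
$$\xi_i-\psi(z_i)\to0,\qquad N_i\to1\qquad\text{in }L^2(\pi).$$

*Proof.* The first claim follows from $[n]\log q\to\kappa$. By (2.5),
$$E\xi_i=\frac{2\cosh\big((i-\frac n2)\log q\big)-2}{1-\theta^n}+\frac2{1+\theta^{n/2}}=\psi(z_i)+o(1).$$
When $\alpha=1$, the first fraction is $O(1-\theta^n)$ and so tends to $0$. Again by (2.5),
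$$\operatorname{Var}\xi_i\le(q-1)(E\xi_i)^2\to0 .$$
Finally, $EN_i=1$ and
$$\operatorname{Var}N_i\le\frac{q-1}{\mu_i}=q^{1+2i-n}\frac{[n]}{[n-i]^2}.$$
Here $q^{2i-n}$ is bounded, and
$$\frac{[n-i]}{[n]}\ge\frac{n-i}n\ge\frac12-\frac{R[n]}n\to\frac12\Big(1-\frac R\sigma\Big)>0 .$$
Thus $\operatorname{Var}N_i=O(1/[n])$. ∎

### 6b. Proof of Theorem 1.5(c)

Rescale the exceptional weights by putting $\mathcal B=(1-\theta)\theta^{-n/2}X$. Step $i+1$ contributes $\xi_i$ to $\mathcal B$ if it is fixed. It contributes $(1-\theta)\xi_i$ if it is up and $z_i\ge0$.

The next lemma shows that the fixed points account for all the randomness in the limit. For Mallows permutations with $n(1-\theta)$ convergent, a Poisson limit for their number is due to Mukherjee [Mu].

**Lemma 6.3.** *The sum $\sum_{b\in\mathcal B}b$ has bounded mean, and*
$$\prod_{b\in\mathcal B}(1+\gamma_nb)\to e^{\gamma\psi(0)}\,Y_\gamma\qquad\text{in distribution.}$$

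*Proof.* By (6.1) and Property 1,
$$E\sum_{b\in\mathcal B}b\le\frac2{[n]}\sum_{i=n_0}^{n-1}\theta^{i-n/2}\le2q^{1/2}.$$
Fix $0<R<\sigma$. We split the exceptional steps into three groups.

*Steps located outside $[-R,R]$.* In the same way, the sum of their contributions has mean at most
$$\frac2{[n]}\sum_{z_i>R}\theta^{i-n/2}\to2\int_R^\sigma e^{-\kappa z}\,dz .$$
The limit tends to $0$ as $R\uparrow\sigma$, since $\sigma=\infty$ only when $\kappa=1$. The corresponding factor of the product lies between $1$ and the exponential of $\gamma_n$ times this sum. So it is close to $1$ with high probability when $R$ is close to $\sigma$.

*Fixed steps in $[-R,R]$.* There are $O([n])$ indices with $|z_i|\le R$. Since $\xi_i\ge1$ and $\psi\ge1$, Lemma 6.2 and (6.1) give, uniformly over these indices,
$$E\Big|E[A_i\mid\mathcal F_i]-\frac1{[n]\psi(z_i)^2}\Big|=o\Big(\frac1{[n]}\Big).$$
Generate the path from independent uniform variables $W_i$ on $[0,1]$, in such a way that $A_i=1$ exactly when $W_i\le E[A_i\mid\mathcal F_i]$. With probability tending to $1$, all these $A_i$ agree with the independent indicators of the events $W_i\le1/([n]\psi(z_i)^2)$. The locations $z_i$ have spacing $1/[n]$. Hence the locations of the fixed steps in $[-R,R]$ converge in distribution to $\Pi\cap[-R,R]$.

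Moreover, by (6.1), Cauchy–Schwarz and Lemma 6.2,
$$E\sum_{|z_i|\le R}A_i\,|\xi_i-\psi(z_i)|\le\frac q{[n]}\sum_{|z_i|\le R}E\big(N_i|\xi_i-\psi(z_i)|\big)\to0 .$$
So the factor from these steps converges in distribution to $\prod_{z\in\Pi\cap[-R,R]}(1+\gamma\psi(z))$.

*Exceptional up and down steps in $[-R,R]$.* Put $b_i=(1-\theta)\xi_iB_i$, and let the sums below run over $0\le z_i\le R$. By (6.1) and Lemma 6.2,
$$\sum E[b_i\mid\mathcal F_i]=\frac1{[n]}\sum N_i\Big(\theta^{i-n/2}-\frac q{\xi_i}\Big)\to J_R:=\int_0^R\Big(e^{-\kappa z}-\frac1{\psi(z)}\Big)dz$$
in $L^1$. Since $b_i^2=(1-\theta)\xi_ib_i$, we also have
$$E\sum b_i^2\le\frac{1-\theta}{[n]}\sum\theta^{i-n/2}E(\xi_iN_i)=O(1-\theta).$$
This bounds the variance of the martingale sum $\sum(b_i-E[b_i\mid\mathcal F_i])$. Therefore $\sum b_i\to J_R$ and $\sum b_i^2\to0$ in probability, and so
$$\prod(1+\gamma_nb_i)\to e^{\gamma J_R}\qquad\text{in probability.}$$
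By Property 1, the down steps in $[-R,0)$ give the same constant limit.

Multiply the three factors and let $R\uparrow\sigma$. Since
$$2\int_0^\sigma e^{-\kappa z}\,dz=\frac2{1+\alpha}=\psi(0),$$
we have $2J_R\to\psi(0)-\int_{-\sigma}^\sigma\psi^{-1}$. Comparison with (2.2) proves the lemma. ∎

We can now prove Theorem 1.5(c). Since $\gamma_n\mathcal B=(1-\theta^n)\theta^{\ell-n}X$, Proposition 4.5 reads
$$f_\ell=\sum_{k=0}^n\beta_k\,e_k(\gamma_n\mathcal B),\qquad\beta_k=\theta^{\binom{k+1}2}\prod_{j=0}^{k-1}\frac{[n-j]}{[n]}\prod_{j=k+1}^n(1-\theta^{a+j})\in[0,1].$$
Fix $k$. The power of $\theta$ and the first product tend to $1$. By Lemma 6.2, in probability,
$$\theta^a=\frac{\gamma_n\xi_{n_0}}{[n]}\to0,\qquad\sum_{j=k+1}^n\theta^{a+j}=\theta^{k+1}\gamma_n\xi_{n_0}\frac{[n-k]}{[n]}\to\gamma\psi(0).$$
Hence $\beta_k\to e^{-\gamma\psi(0)}$ in probability.

Put $S=\gamma_n\sum_{b\in\mathcal B}b$. Then $e_k(\gamma_n\mathcal B)\le S^k/k!$, and $S$ is tight by Lemma 6.3. It follows that
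$$f_\ell-e^{-\gamma\psi(0)}\prod_{b\in\mathcal B}(1+\gamma_nb)\to0\qquad\text{in probability.}$$
By Lemma 6.3, $f_\ell\to Y_\gamma$ in distribution. Now (4.4) gives $D(\ell)\to E(1-Y_\gamma)_+$. By Section 2a, this is the stated distance between Poisson processes. ∎

### 6c. Proof of Theorem 1.3(c)

Since $\log q\ge1-\theta$, part (a) gives
$$\ell_{\rm mix}(\eta)\le\ell^*+1+\frac{\log(4/\eta)}{1-\theta}.$$
Suppose the lower bound fails. Then $(1-\theta)(\ell^*-\ell_{\rm mix}(\eta))\to\infty$ along some sequence of pairs $(n,\theta)$. As $(1-\theta)\ell^*\le n/2+\log n$, we have $n\to\infty$.

If $\theta$ is bounded away from $1$ along a subsequence, then $\ell^*=n/2+O(1)$ there. Part (b) and the monotonicity of $D$ give $\ell_{\rm mix}(\eta)\ge n/2-O(1)$, a contradiction.

Otherwise $\theta\to1$, and we may assume that $\theta^{n/2}$ converges. The set $\Pi$ is almost surely finite, so $Y_\gamma\to0$ almost surely as $\gamma\to\infty$. Choose $\gamma>1$ with $E(1-Y_\gamma)_+>\eta$, and take $\ell=\lceil\ell^*-\log_q\gamma\rceil$. By Theorem 1.5(c), eventually $D(\ell)>\eta$. Thus $(1-\theta)(\ell^*-\ell_{\rm mix}(\eta))\le\log\gamma$, again a contradiction.

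For cutoff it remains to check that $(1-\theta)\ell^*\to\infty$ whenever $n\to\infty$. This is clear if $n(1-\theta)\to\infty$. Along any subsequence on which $n(1-\theta)$ is bounded, $\theta\to1$ and $(1-\theta)\log_q[n]\sim\log[n]\to\infty$. ∎
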